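\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url}

\newtheorem{theorem}{Theorem}

\newcommand{\PerfMatch}{\mathrm{PerfMatch}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{{\bf Matchgates Without Crossovers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector is the signature of a planar matchgate exactly when it satisfies the
Matchgate Identities (MGI). We give a short, self-contained proof of this theorem
that uses no Pfaffians, no orientations and no crossover gadget. It has three parts:
(1) A solution of MGI is determined by one nonzero entry and the entries at Hamming
distance two from it.
(2) Signatures satisfy MGI, by switching an alternating path.
(3) A planar matchgate can be given arbitrary values at the entries in (1), by
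attaching a row of triangles to a matchgate of arity one less.
The first two parts are known arguments. The third is our contribution, and it
replaces the planarization of a complete graph. The proof works over every field
and realizes a signature of arity $k$ with at most $k^2+k+2$ nodes.
\end{abstract}

\section{Introduction}

Matchgates originate in Valiant's classical simulation of a class of quantum
circuits~\cite{valiant02a}. Their planar version later became the building block of
his holographic algorithms~\cite{valiant08}. A planar matchgate interacts with the
rest of such an algorithm only through its \emph{signature}, the list of weighted
counts of perfect matchings that remain when external nodes are deleted. To know
what these algorithms can express, one must know which lists occur.

The answer is a system of quadratic equations, the Matchgate Identities (MGI).
Valiant found the first of them~\cite{valiant02}, and the general theory was developed
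by Cai, Choudhary and Lu~\cite{caichoudhary07,caichoudharylu09}. Cai and
Gorenstein~\cite{caigorenstein14} pointed out a gap concerning signs in that
development, and proved directly that MGI are necessary and sufficient for a vector to
be a signature. This is the theorem we prove here.

For necessity, the proof in~\cite{caigorenstein14} starts from the
Grassmann-Pl\"ucker identities and tracks how the sign of a Pfaffian orientation
responds to the deletion of nodes. Easier ways are known. One can check that MGI are
preserved by the operations that assemble planar diagrams~\cite{carette23,mpitalk}.
One can also superpose two matchings and exchange their edges along a path. This is
the method of graphical condensation of Kuo~\cite{kuo04,kuo06}; see also
Fulmek~\cite{fulmek10}, and the treatment of boundary monomers by Aizenman,
La\'inz Valc\'azar and Warzel~\cite{aizenman17}.\footnote{We recall that a proof of
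MGI along these lines has also been attributed to Mark Jerrum, but we cannot supply
a reference.}
We use the path argument and write it out in full. We do not claim to improve on it.

Once necessity is proved in this way, most of the work lies in sufficiency. Here
Cai and Gorenstein, Bravyi~\cite{bravyi08}, and Carette, Moutot, Perez and
Vilmart~\cite{carette23} all start from a non-planar graph and replace its crossings by
a gadget. In~\cite{caigorenstein14} this takes four steps. First, a normalized solution
of MGI is identified with the Pfaffian minors of a weighted complete graph. Second,
that graph is drawn so that the sign of each Pfaffian term is given by its number of
crossings. Third, a planar crossover gadget that supplies a factor $-1$ is exhibited
and its signature is verified. Fourth, the matchings of the planarized graph are
classified, and those that do not come from the complete graph are shown to cancel.
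The diagrammatic proof in~\cite{carette23} dispenses with Pfaffians, but keeps the
gadget as its ``fermionic swap.''

In this paper we remove all four steps. It is known that a solution of MGI is determined
by $1+\binom{k}{2}$ of its entries. By necessity, \emph{any} planar matchgate that is
correct at those entries is correct everywhere. So we never have to compute the whole
signature of the graph we build, and we only look at configurations with at most two
external nodes present. For these, attaching one row of triangles to a smaller matchgate
replaces an array of numbers by the sums of its $2\times 2$ blocks, and this
operation is inverted by back substitution. An induction on the arity finishes the proof.

Building a planar network from its boundary data one piece at a time is a familiar idea
for electrical networks~\cite{curtis98} and in total positivity~\cite{postnikov06}, and a
recursive description of signatures was given by Bradley~\cite{bradley09}. Our row of
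triangles resembles the cycle of triangles used in~\cite{caigorenstein14} for
\emph{symmetric} signatures. To our knowledge the construction below, for arbitrary
signatures, is new. It has $O(k^2)$ nodes, against $O(k^4)$ in~\cite{caigorenstein14}.
Quadratic size was already obtained by Bravyi~\cite{bravyi08} with crossover gadgets;
see~\cite{bradley09} for lower bounds.

Section~\ref{sec:prelim} gives the definitions and shows that few entries determine a
solution of MGI. Section~\ref{sec:nec} proves necessity. Section~\ref{sec:suf} contains the
construction and proves sufficiency. We close with a remark in Section~\ref{sec:concl}.
The only outside fact used to prove the characterization is the Jordan curve theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matchgates}
Fix a field $\F$, for example $\mathbb C$. A \emph{matchgate} of arity $k$ is a finite
plane graph $G$ with edge weights in $\F$, together with $k$ distinct \emph{external}
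nodes that occur in clockwise order on the outer face. Equivalently, $G$ can be drawn
without crossings in a closed lower half-plane, with the external nodes on the boundary
line in order from left to right. The graph need not be connected.

\paragraph{Signatures}
The weight $w(M)$ of a matching $M$ is the product of its edge weights, and
$\PerfMatch(G)$ is the sum of $w(M)$ over the perfect matchings of $G$. For
$\alpha\in\{0,1\}^k$, form $G^\alpha$ by deleting the $i$-th external node whenever
$\alpha_i=1$. The \emph{signature} of $G$ is the vector $\Gamma_G$ with entries
\[
\Gamma_G^\alpha=\PerfMatch(G^\alpha).
\]
We write $\oplus$ for bitwise addition modulo 2, and $e_i$ for the string whose only
$1$ is in position $i$. The \emph{distance} between two strings is the number of positions
where they differ.

\paragraph{Matchgate Identities}
A vector $\Gamma=(\Gamma^\alpha)_{\alpha\in\{0,1\}^k}$ over $\F$ \emph{satisfies MGI} if,
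for all $\alpha,\beta\in\{0,1\}^k$,
\begin{equation}\label{eq:mgi}
\sum_{i=1}^{l}(-1)^i\,\Gamma^{\alpha\oplus e_{p_i}}\,\Gamma^{\beta\oplus e_{p_i}}=0,
\end{equation}
where $p_1<\dots<p_l$ are the positions at which $\alpha$ and $\beta$ differ.
Our goal is the following theorem.

\begin{theorem}\label{thm:main}
A vector indexed by $\{0,1\}^k$ is the signature of a matchgate if and only if it
satisfies MGI. The matchgate can be taken to have at most $k^2+k+2$ nodes.
\end{theorem}

\paragraph{Few Entries Determine the Rest}
The next observation goes back to the work of Cai, Choudhary and
Lu~\cite{caichoudhary07,caichoudharylu09}, and is also a step
in~\cite{bravyi08,caigorenstein14}.

\begin{theorem}\label{thm:unique}
Suppose two vectors satisfy MGI, have the same nonzero entry at a string $\gamma$, and
agree at all strings at distance two from $\gamma$. Then they are equal.
\end{theorem}

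\begin{proof}
Let $\Gamma$ be either vector, and let $\alpha$ differ from $\gamma$ at the positions
$p_1<\dots<p_l$, where $l\ge1$. Identity~(\ref{eq:mgi}) for the strings
$\gamma\oplus e_{p_1}$ and $\alpha\oplus e_{p_1}$ reads
\begin{equation}\label{eq:rec}
\Gamma^\gamma\,\Gamma^\alpha=\sum_{i=2}^{l}(-1)^i\,
\Gamma^{\gamma\oplus e_{p_1}\oplus e_{p_i}}\,\Gamma^{\alpha\oplus e_{p_1}\oplus e_{p_i}}.
\end{equation}
For $l=1$ the sum is empty. Otherwise the two strings in each term are at distances
$2$ and $l-2$ from $\gamma$. As $\Gamma^\gamma\neq0$, induction on $l$ shows that the two
vectors agree at $\alpha$.
\end{proof}

\section{Signatures Satisfy MGI}\label{sec:nec}

We prove the ``only if'' part of Theorem~\ref{thm:main}. Let $\Gamma=\Gamma_G$, fix
$\alpha$ and $\beta$, and let $x_1,\dots,x_l$ be the external nodes in positions
$p_1,\dots,p_l$. The left side of~(\ref{eq:mgi}) is the sum of
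\[
(-1)^i\,w(M)\,w(N)
\]
over all triples $(i,M,N)$ in which $M$ and $N$ are perfect matchings of
$G^{\alpha\oplus e_{p_i}}$ and $G^{\beta\oplus e_{p_i}}$ respectively. We cancel these
triples in pairs.

Given a triple, the nodes covered by exactly one of $M$ and $N$ are $x_1,\dots,x_l$.
These have degree $1$ in the symmetric difference $M\sd N$, and all other nodes have
degree $0$ or $2$. So the edges of $M\sd N$ form node-disjoint alternating cycles and
paths, and the paths join $x_1,\dots,x_l$ in pairs. Let $Q$ be the path that starts at
$x_i$, and let $x_j$ be its other end. By the Jordan curve theorem, a path in the
half-plane that avoids $Q$ cannot join a boundary point between $x_i$ and $x_j$ to a
boundary point outside that interval. Hence the nodes $x_h$ strictly between $x_i$ and
$x_j$ are paired with one another, and $j-i$ is odd.

Exchange the two matchings along $Q$, setting $M'=M\sd Q$ and $N'=N\sd Q$. In each
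matching this reverses whether $x_i$ is covered and whether $x_j$ is covered, and it
changes the status of no other node. Thus $M'$ and $N'$ are perfect matchings of
$G^{\alpha\oplus e_{p_j}}$ and $G^{\beta\oplus e_{p_j}}$, so $(j,M',N')$ is another triple.
Since $M'\sd N'=M\sd N$, the same rule takes it back to $(i,M,N)$. Finally,
$w(M')w(N')=w(M)w(N)$ and $(-1)^j=-(-1)^i$, so the two triples cancel.
This proves~(\ref{eq:mgi}). \qed

\section{Solutions of MGI Are Realizable}\label{sec:suf}

We show that the entries named in Theorem~\ref{thm:unique} can be prescribed freely.

\begin{theorem}\label{thm:free}
Let $\gamma\in\{0,1\}^k$, let $c\in\F$ be nonzero, and let $a_{i,j}\in\F$ be arbitrary for
$1\le i<j\le k$. There is a matchgate $G$ of arity $k$ with
\[
\Gamma_G^\gamma=c
\qquad\text{and}\qquad
\Gamma_G^{\gamma\oplus e_i\oplus e_j}=a_{i,j}\quad\text{for all } i<j.
\]
It has $k^2+2+z$ nodes, where $z$ is the number of zeros in $\gamma$.
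\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ take a single edge of weight $c$. Let $k\ge1$.

\paragraph{Preprocessing}
Attach a new node $v'$ to the $i$-th external node $v$ of a matchgate by an edge of weight
$1$ in the outer face, and make $v'$ external in place of $v$. If $v'$ is kept it must be
matched to $v$, which in effect deletes $v$. If $v'$ is deleted then $v$ stays. So this
operation flips the $i$-th bit of every index of the signature, at the cost of one node.
It therefore suffices to treat $\gamma=1^k$, using $k^2+2$ nodes.

\paragraph{Construction}
Choose numbers $b_{p,q}$, for $1\le p\le q\le k-1$, such that
\begin{equation}\label{eq:block}
a_{i,j}=b_{i,j-1}+b_{i-1,j-1}+b_{i,j}+b_{i-1,j}\qquad(1\le i<j\le k),
\end{equation}
where $b_{p,q}$ means $0$ if $p=0$ or $q=k$. To do so, take the equations in decreasing
order of $j-i$. Each one defines its first term $b_{i,j-1}$, the other three terms being
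zero or already defined.

The induction hypothesis for the string $0^{k-1}$ gives a matchgate $H$, with external
nodes $u_1,\dots,u_{k-1}$, such that
\[
\PerfMatch(H)=c,\qquad \PerfMatch(H-u_p-u_q)=b_{p,q}\quad(1\le p<q\le k-1).
\]
Form $G$ by adding new nodes $v_1,\dots,v_k$ and, for each $1\le p\le k-1$, the triangle
$u_pv_pv_{p+1}$. Its two edges at $u_p$ have weight $1$, and the edge $v_pv_{p+1}$ has weight
$b_{p,p}/c$. The external nodes of $G$ are $v_1,\dots,v_k$. If we draw $H$ in the lower
half-plane with $u_p$ at $(2p,0)$ and put $v_i$ at $(2i-1,1)$, then no edges cross, so $G$ is
a matchgate (see Fig.~\ref{fig:row}). It has $(k-1)^2+2+(k-1)+k=k^2+2$ nodes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.5cm,
vertex/.style={circle,draw,fill=white,inner sep=1pt,minimum size=0.7cm}]
\fill[gray!20,rounded corners=10pt] (1.1,0) rectangle (8.9,-0.9);
\node at (5,-0.55) {$H$};
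\foreach \p in {1,2,3,4} {\node[vertex] (u\p) at (2*\p,0) {$u_{\p}$};}
\foreach \p in {1,2,3,4,5} {\node[vertex] (v\p) at (2*\p-1,1) {$v_{\p}$};}
\foreach \p/\q in {1/2,2/3,3/4,4/5} {
  \draw (v\p) -- (u\p) -- (v\q);
  \draw (v\p) -- node[above] {$b_{\p,\p}/c$} (v\q);
}
\end{tikzpicture}
\caption{The inductive step for $k=5$. Each slanted edge has weight $1$.}\label{fig:row}
\end{figure}

\paragraph{Verification}
Deleting all the external nodes of $G$ leaves $H$, so $\Gamma_G^{\gamma}=c$. Now delete all
of them except $v_i$ and $v_j$, where $i<j$. There are two kinds of perfect matchings.
\begin{itemize}
\item Those that match $v_i$ to $u_p$ and $v_j$ to $u_q$. Here $p\in\{i-1,i\}$,
$q\in\{j-1,j\}$ and $1\le p<q\le k-1$. For each such pair $(p,q)$ their total weight is
$\PerfMatch(H-u_p-u_q)=b_{p,q}$.
\item Those that match $v_i$ to $v_j$. This edge exists exactly when $j=i+1$, and then their
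total weight is $(b_{i,i}/c)\,\PerfMatch(H)=b_{i,i}$.
\end{itemize}
The first kind accounts for the terms $b_{p,q}$ of~(\ref{eq:block}) with $p<q$. A term with
$p=q$ occurs in~(\ref{eq:block}) exactly when $j=i+1$. It is then $b_{i,i}$, and the second
kind accounts for it. Hence $\Gamma_G^{\gamma\oplus e_i\oplus e_j}=a_{i,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in Section~\ref{sec:nec}. Conversely, let $\Gamma$ satisfy MGI. If
$\Gamma=0$, take $k+1$ isolated nodes, $k$ of them external. Otherwise choose $\gamma$ with
$\Gamma^\gamma\ne0$. Theorem~\ref{thm:free} gives a matchgate $G$, with at most $k^2+k+2$
nodes, whose signature agrees with $\Gamma$ at $\gamma$ and at all strings at distance two
from $\gamma$. By Section~\ref{sec:nec}, $\Gamma_G$ satisfies MGI. By
Theorem~\ref{thm:unique}, $\Gamma_G=\Gamma$.
\end{proof}

\paragraph{Parity and Pfaffians}
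Two further statements accompany the characterization in~\cite{caigorenstein14}. We needed
neither, and both follow at once. Let $\Gamma$ satisfy MGI.

The first is the Parity Condition: the strings $\alpha$ with $\Gamma^\alpha\ne0$ have Hamming
weights of a single parity. Indeed $\Gamma=\Gamma_G$ for some $G$, and $G^\alpha$ can have a
perfect matching only if its number of nodes is even.

The second concerns the case $\Gamma^{1^k}=1$. Let $A$ be the skew-symmetric matrix with zero
diagonal and $A_{i,j}=\Gamma^{1^k\oplus e_i\oplus e_j}$ for $i<j$, and let $A^\alpha$ be its
principal submatrix on the zeros of $\alpha$. Then $\Gamma^\alpha=\Pf(A^\alpha)$ for all
$\alpha$, where a Pfaffian is $1$ in order zero and $0$ in odd order. This follows by induction
on the order, because~(\ref{eq:rec}) with $\gamma=1^k$ is the expansion of a Pfaffian along its
first row.

\section{Conclusion}\label{sec:concl}

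The characterization of matchgate signatures rests on one recurrence, one involution and one
triangular linear system. It may be surprising that the minus signs of a Pfaffian appear
although no part of our graph was designed to produce them. The case $k=4$, $\gamma=1111$,
$c=1$ shows how this happens. Solving~(\ref{eq:block}) gives
\begin{align*}
b_{1,3}&=a_{1,4}, & b_{1,1}&=a_{1,2}-a_{1,3}+a_{1,4},\\
b_{1,2}&=a_{1,3}-a_{1,4}, & b_{2,2}&=a_{2,3}-a_{1,3}-a_{2,4}+a_{1,4},\\
b_{2,3}&=a_{2,4}-a_{1,4}, & b_{3,3}&=a_{3,4}-a_{2,4}+a_{1,4}.
\end{align*}
Sorting the perfect matchings of $G$ by the edges $v_pv_{p+1}$ they contain, we find
\[
\Gamma_G^{0000}=b_{1,1}b_{3,3}+b_{1,1}b_{2,3}+b_{3,3}b_{1,2}+b_{2,2}b_{1,3}
=a_{1,2}a_{3,4}-a_{1,3}a_{2,4}+a_{1,4}a_{2,3}.
\]
The sign comes from the back substitution. If we take $a_{1,3}=a_{2,4}=1$, set the other
$a_{i,j}$ to zero and flip all four bits, we obtain a matchgate with the crossover signature
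of~\cite{caigorenstein14}. The existence of a crossover gadget is thus a consequence of the proof.

\end{document}
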